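\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{mainp}{Main Problem}
\theoremstyle{definition}
\newtheorem{pb}{Problem}[section]

\newcommand{\bn}{\mathbb N}
\newcommand{\bm}{\mathbb M}
\newcommand{\bl}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\co}{\mathrm{c}_0}
\newcommand{\vep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Higher order coarse rigidity of Tsirelson's spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

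\begin{abstract}
Let $X$ be a Banach space that coarsely embeds into Tsirelson's original space $T^*$. We show that every normalized weakly null sequence in $X$ has a subsequence which lies between the corresponding subsequences of the bases of two spaces of the form $T[\cS_1,\theta]^*$. Conversely, all these spaces coarsely embed into $T^*$. We also determine exactly how fast sums of weakly null sequences over Schreier sets can grow in such an $X$. The results hold for Tsirelson spaces of every countable order, and they classify these spaces: $T_\alpha^*$ coarsely embeds into $T_\beta^*$ if and only if $\alpha\omega=\beta\omega$. Finally, we answer a question of Baudier, Lancien and Schlumprecht by constructing a reflexive space that has a spreading model not isomorphic to $\co$ and does not coarsely contain $\ell_2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

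\subsection{Motivation}
Baudier, Lancien and Schlumprecht \cite{BLS} proved that a Banach space which coarsely embeds into $T^*$ is reflexive and has only $\co$ spreading models. In particular, $\ell_2$ does not coarsely embed into every infinite dimensional Banach space. Their tool was a concentration inequality on the Hamming graphs, inspired by \cite{KR}. With Motakis \cite{BLMS1}, they later strengthened the conclusion to ``reflexive and asymptotic-$\co$''. They also showed that this is all that the inequality can give, since it characterizes that class. We refer to \cite{BL} for an account of the theory.

Being asymptotic-$\co$ is an upper estimate for a fixed finite number of vectors. It does not distinguish $T^*$ from its higher order versions $T_\alpha^*$, or from duals of mixed Tsirelson spaces. The universality results of \cite{BLMS2}, some of which use additional set-theoretic axioms, combine with a theorem of Kalton \cite{Kalton} to show that not all of these spaces coarsely embed into $T^*$. That argument does not tell which ones do.

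\begin{mainp}
How much of the Tsirelson structure of $T^*$ is inherited by the Banach spaces that coarsely embed into it?
\end{mainp}

We answer this question for weakly null sequences, up to passing to subsequences. Coarse embeddings turn out to preserve \emph{lower} Tsirelson estimates as well as upper ones, and to forget the value of the parameter $\theta$.

\subsection{Main results}
Throughout, $\alpha,\beta\ge1$ are countable ordinals and $\cS_\alpha$ is the Schreier family of order $\alpha$. For $0<\theta<1$ let $T^*_{\alpha,\theta}$ be the dual of the Tsirelson space $T[\cS_\alpha,\theta]$, with norm $\|\cdot\|_{\alpha,\theta}$ and unit vector basis $(t_n)$. Thus $T_\alpha^*=T^*_{\alpha,1/2}$ and $T^*=T_1^*$. The remaining notation is explained in Section~\ref{S:2}.

\begin{thmA}
Suppose that $X$ coarsely embeds into $T_\alpha^*$, or that $B_X$ uniformly embeds into $T_\alpha^*$. Then there are $\theta\in(0,\frac12)$ and $C\ge1$ with the following property. For every normalized weakly null sequence $(x_n)_{n\in\bm}$ in $X$ there is an infinite set $\bl\subset\bm$ such that, for all finitely supported scalars $(a_n)$,
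\begin{equation}\label{E:main}
\frac1C\Big\|\sum_{n\in\bl}a_nt_n\Big\|_{\alpha,1-\theta}\le\Big\|\sum_{n\in\bl}a_nx_n\Big\|\le C\Big\|\sum_{n\in\bl}a_nt_n\Big\|_{\alpha,\theta}.
\end{equation}
\end{thmA}

Such a space is reflexive by \cite{BLS}, and the upper estimate contains the statement of \cite{BLS} on spreading models. For $\alpha=1$ the new part is the lower estimate, which does not follow from being reflexive and asymptotic-$\co$. For instance, the dual of the mixed Tsirelson space $T[(\cS_m,\frac1{m+1})_m]$ (see \cite{AD}) has both properties. But $\|\one_A\|\le m+1$ there for all $A\in\cS_m$, so by Theorem C below it does not coarsely embed into $T^*$.

No restriction on $\theta$ is possible in Theorem A.

\begin{thmB}
Let $\theta,\theta'\in(0,1)$, and let $X$ be a $T^*_{\alpha,\theta}$-sum of finite dimensional spaces. There are $s\in(0,1)$, $C\ge 1$ and $f\colon X\to T^*_{\alpha,\theta'}$ such that
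\[
C^{-1}\|x-y\|^s\le\|f(x)-f(y)\|\le C\|x-y\|^s\qquad(x,y\in X).
\]
In particular, $f$ is both a coarse and a uniform embedding.
\end{thmB}

The higher order analogue of the fundamental function of a spreading model can be described completely. Given a normalized sequence $(x_n)_{n\in\bm}$ and a finite set $A\subset\bm$, put
\[
\nu(A)=\max_{E\subset A}\Big\|\sum_{n\in E}x_n\Big\|.
\]
Let $\cS_\alpha^m$ be the $m$-fold convolution of $\cS_\alpha$, so that $\cS_1^m=\cS_m$. Let $\cB_m$ consist of the sets $A\notin\cS_\alpha^m$ with $A\setminus\{\max A\}\in\cS_\alpha^m$. We say that the sequence has \emph{growth function} $\psi\colon\bn_0\to[1,\infty]$ if, for each $m$, $\nu(A)\to\psi(m)$ as $\min A\to\infty$ with $A\in\cB_m$ and $A\subset\bm$. Every normalized sequence has a subsequence with a growth function.

\begin{thmC}
Up to multiplicative constants, the growth functions of the normalized weakly null sequences in Banach spaces coarsely embeddable into $T_\alpha^*$ are exactly the finite functions $\psi$ such that
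\begin{equation}\label{E:ratio}
1<\inf_m\frac{\psi(m+1)}{\psi(m)}\le\sup_m\frac{\psi(m+1)}{\psi(m)}<\infty.
\end{equation}
\end{thmC}

\begin{corD}
If $\alpha\omega=\beta\omega$, then $T_\alpha^*$ and $T_\beta^*$ coarsely embed into each other. Otherwise, no infinite dimensional Banach space coarsely embeds into both.
\end{corD}

Thus $T_\alpha^*$ coarsely embeds into $T^*$ exactly when $\alpha$ is finite, and the spaces $T^*_{\omega^\xi}$, $\xi<\omega_1$, are pairwise coarsely incomparable. It also follows that, given countably many infinite dimensional Banach spaces, some $T_\alpha^*$ coarsely contains none of them. For a single space this is \cite[Corollary C]{BLS}.

Our last result gives a negative answer to \cite[Problem 5.2]{BLS}.

\begin{thmE}
There is a reflexive Banach space $Y$ with an unconditional basis such that $Y$ has a spreading model not isomorphic to $\co$, while $\ell_2$ does not coarsely embed into $Y$ and $B_{\ell_2}$ does not uniformly embed into $Y$.
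\end{thmE}

Theorem B is proved in Section~\ref{S:3}. Theorems A and C follow from two concentration inequalities, proved in Section~\ref{S:4}. Both compare the images of two interlaced staircase vectors. Interlacing is due to Kalton \cite{Kalton}, and staircases were used in \cite{BGL} to rule out certain equi-uniform homeomorphisms between the spheres of $\ell_\infty^k$ and $\ell_1^k$. Here the steps of the staircases are nested sets of transfinite complexity. Each step is hidden inside the next one in a way that only one of the two vectors can detect. Theorem E is proved in Section~\ref{S:5}.

\section{Preliminaries}\label{S:2}

\subsection{Nonlinear embeddings}
For a map $f$ between metric spaces, let $\omega_f(t)$ be the supremum of $d(f(x),f(y))$ over $d(x,y)\le t$, and let $\rho_f(t)$ be its infimum over $d(x,y)\ge t$. The map is a \emph{coarse embedding} if $\omega_f$ is finite and $\rho_f(t)\to\infty$ as $t\to\infty$. It is a \emph{uniform embedding} if $\omega_f(t)\to0$ as $t\to0$ and $\rho_f(t)>0$ for $t>0$. Banach spaces are real. The following observation lets us treat both notions at once.

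\begin{lem}\label{L:scale}
Suppose that $X$ coarsely embeds, or $B_X$ uniformly embeds, into a Banach space $Y$. For all $c,K>0$ there are $\eta\in(0,1)$ and a bounded map $h\colon B_X\to Y$ with $\omega_h(\eta)\le1$ and $\rho_h(c)>K$.
\end{lem}

\begin{proof}
Let $f$ be the embedding. Take $h(x)=f(x/\eta)/(1+\omega_f(1))$ in the first case and $h=2Kf/\rho_f(c)$ in the second, with $\eta$ small. Since $B_X$ is convex and $\omega_h(\eta)\le1$, the map $h$ is bounded.
\end{proof}

\subsection{Schreier families and fronts}
The letters $\bm,\bl$ denote infinite subsets of $\bn$. A family of finite subsets of $\bn$ is \emph{regular} if it is compact, hereditary and spreading. The convolution $\cA[\cA']$ consists of the unions of sets $A_1<\dots<A_d$ in $\cA'$ with $\{\min A_i\}_i\in\cA$. We use the Schreier families as defined in \cite{CS}. They are regular, and $\cS_1=\{A:|A|\le\min A\}\subset\cS_\alpha$. We let $\cS_\alpha^0$ consist of the sets with at most one element, and put $\cS_\alpha^{m+1}=\cS_\alpha[\cS_\alpha^m]$.

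Let $\cA$ be regular. The \emph{rank} of a set $A\notin\cA$ is $-1$. The rank of $A\in\cA$ is the least ordinal exceeding the ranks of all the sets $A\cup\{n\}$, $n>\max A$. As $\cA$ is spreading, the latter ranks are non-decreasing in $n$. The \emph{index} $\iota(\cA)$ is the rank of $\emptyset$. It does not change when $\cA$ is restricted to an infinite set, and $\iota(\cS_\alpha^m)=\omega^{\alpha m}$ (see \cite{LM}).

A \emph{front} on $\bm$ is a family of nonempty finite subsets of $\bm$ which contains exactly one initial segment of each infinite subset of $\bm$. The families $\cB_m$ are fronts. By Nash-Williams' theorem \cite{NW}, a finite coloring of a front is constant on the members contained in some $\bl\subset\bm$. By diagonalization, given countably many maps from fronts on $\bm$ into $[1,\infty]$, there is $\bl\subset\bm$ such that each of them has a limit as $\min F\to\infty$, $F\subset\bl$.

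\subsection{Trees and samples}
A \emph{tree of order $0$} is a single vertex, called a leaf. A \emph{tree of order $\gamma>0$} has a root with children numbered $1,2,\dots$, where the $i$-th child is the root of a tree of order $\gamma_i$, the sequence $(\gamma_i)$ is non-decreasing, and $\sup_i(\gamma_i+1)=\gamma$. A \emph{forest} is a finite sequence of trees. Vertices are ordered lexicographically: a vertex precedes its descendants, which precede its next sibling.

For a tree $\Theta$, let $\Theta_\tau$ be the tree rooted at the vertex $\tau$, and let $\Theta|d$ be the forest rooted at the first $d$ children of the root. We write $\Theta*\Theta'$ for the result of replacing every leaf of $\Theta$ by a copy of the tree $\Theta'$. We fix a tree $\Gamma$ of order $\alpha$, let $\Gamma^0$ be a leaf, and put $\Gamma^{m+1}=\Gamma*\Gamma^m$. Then $\Gamma^m$ has order $\alpha m$.

A \emph{sample} of a forest is a finite subforest containing the roots, together with integer labels $n(\sigma)$ on its vertices. The labels must be strictly increasing in the lexicographic order, and each inner vertex $\sigma$ of the sample must have exactly its first $n(\sigma)$ children in the sample. The \emph{trace} of the sample is the set of labels of its leaves. A sample can be read off from its set of labels, and these sets form a front.

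\begin{lem}\label{L:game}
Let $\cA$ be regular. Traverse a tree of order $\gamma$ lexicographically as follows. At an inner vertex, select finitely many children to be visited. At a leaf, record an integer larger than those recorded before. Let $A$ be the set of all recorded integers.
\begin{enumerate}[(i)]
\item If $\iota(\cA)\ge\omega^\gamma$, then $A\in\cA$, provided that each recorded integer is large enough in terms of the preceding steps.
\item If $\iota(\cA)<\omega^\gamma$, the selections can be made so that $A\notin\cA$ whichever integers are recorded. At each vertex, the numbers of the selected children can be taken in any prescribed infinite set.
\end{enumerate}
\end{lem}

\begin{proof}
We follow the rank of the set recorded so far, between the arrival at a vertex of order $\gamma$ and the completion of its subtree. We claim that, for every ordinal $\xi$, a rank $\ge\xi+\omega^\gamma$ can be kept $\ge\xi$ by recording large integers, and a rank $<\xi+\omega^\gamma$ can be made $<\xi$ by the selections. The lemma is the case $\xi=0$.

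For a leaf, both claims follow from the definition and the monotonicity of ranks. For $\gamma>0$ we use induction. The first claim holds because every finite sum of ordinals $\omega^{\gamma_i}$ is less than $\omega^\gamma$. For the second, the rank is less than $\xi+\omega^{\gamma_i}d$ for some $i,d\in\bn$. Select any $d$ children with numbers at least $i$. They successively bring the rank below $\xi+\omega^{\gamma_i}(d-1),\dots,\xi$.
\end{proof}

Consequently, in every $\bm$ there is a sample of $\Gamma^m$ with trace in $\cS_\alpha^m$. There is also a sample of $\Gamma^{m+1}$ with trace outside $\cS_\alpha^m$: choose each inner label larger than the numbers of the children selected in (ii).

\subsection{Partial unconditionality}
We use the following case of the bounded-oscillation theorem of Dilworth, Odell, Schlumprecht and Zs\'ak \cite{DOSZ}. There is an absolute constant $D$ such that every normalized weakly null sequence has a subsequence $(x_n)_{n\in\bm}$ satisfying
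\begin{equation}\label{E:dosz}
\Big\|\sum_{n\in E}a_nx_n\Big\|\le D\Big\|\sum_{n\in\bm}a_nx_n\Big\|\quad\text{whenever}\quad\max_{n\in E}|a_n|\le2\min_{n\in E}|a_n|.
\end{equation}

\subsection{Tsirelson spaces}
A block sequence $(y_i)_{i=1}^d$ is \emph{admissible} if $\{\min\supp y_i\}_i\in\cS_\alpha$. Let $K_\theta$ be the smallest set that contains $0$ and the vectors $\pm t_n$, and contains $\theta\sum_iy_i$ for each of its admissible sequences $(y_i)$. The finitely supported vectors in the unit ball of $T^*_{\alpha,\theta}$ form the convex hull of $K_\theta$. The space is reflexive, its basis is $1$-unconditional, and
\begin{equation}\label{E:c0}
\Big\|\sum_iy_i\Big\|_{\alpha,\theta}\le\theta^{-1}\max_i\|y_i\|_{\alpha,\theta}\quad\text{for admissible }(y_i).
\end{equation}
Induction gives $\|\one_A\|_{\alpha,\theta}\le\theta^{-m}$ for $A\in\cS_\alpha^m$. It also shows that the nonzero coordinates of $g\in K_\theta$ are of the form $\pm\theta^m$, and that $\{n:|g_n|=\theta^m\}\in\cS_\alpha^m$.

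We need three deeper known facts, stated here in dual form.
\begin{enumerate}[(T1)]
\item (Block stability \cite{CJT,LeT,OSZ}.) There is $B=B(\alpha,\theta)$ such that $\|\sum_iy_i\|\le B\|\sum_iz_i\|$ whenever $J_1<J_2<\cdots$ are intervals, $y_i$ and $z_i$ are supported in $J_i$, and $\|y_i\|\le\|z_i\|$ for all $i$.
\item (Equivalence with the modified norm \cite{CO,CS}.) If $y_1,\dots,y_d$ are disjointly supported in $[d,\infty)$, then $\|\sum_iy_i\|\le3\theta^{-1}\max_i\|y_i\|$.
\item (\cite{OSZ}.) The Szlenk index of $T[\cS_\alpha,\frac12]$ is $\omega^{\alpha\omega}$.
\end{enumerate}

\begin{lem}\label{L:mazur}
For every $p>0$, the quantities $\big\||u|^p\big\|_{\alpha,\theta^p}$ and $\|u\|_{\alpha,\theta}^p$ are equivalent, with constants independent of $u$.
\end{lem}

\begin{proof}
Take $d$ disjoint vectors in the unit ball of $T^*_{\alpha,\theta}$. Their sum has norm $O(\log 2d)$, by (T2) on $[d,\infty)$ and because $[1,d)$ is covered by $O(\log2d)$ sets in $\cS_1$. Grouping disjoint vectors according to the dyadic size of their norms, we obtain an upper $q$-estimate for every $q<\infty$. Hence all the spaces $T^*_{\alpha,\theta}$ are $q$-convex for every $q<\infty$ \cite[Theorem 1.f.7]{LT}.

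Let $u=\sum_j\lambda_jg_j$ be a convex combination of elements of $K_\theta$. Then $|g_j|^p\in K_{\theta^p}$ and $|u|^p\le(\sum_j\lambda_j|g_j|)^p$. The norm of this vector in $T^*_{\alpha,\theta^p}$ is bounded, by Jensen's inequality if $p\ge1$ and by $\frac1p$-convexity if $p<1$. This gives one inequality. The other follows on replacing $(\theta,p)$ by $(\theta^p,\frac1p)$.
\end{proof}

\begin{lem}\label{L:index}
For $R\ge1$, the family $\cA_R=\{A:\|\one_A\|_{\alpha,\theta}\le R\}$ is regular, and $\iota(\cA_R)<\omega^{\alpha r}$ for some $r\in\bn$.
\end{lem}

\begin{proof}
The family is hereditary by unconditionality, spreading because $K_\theta$ is stable under spreads, and compact by reflexivity. By Lemma~\ref{L:mazur} we may assume that $\theta=\frac12$. The vectors $\one_{A\cup\{n\}}$ tend weak$^*$ to $\one_A$ and are at distance $1$ from it. So if $A$ has rank at least $\gamma$, then $\one_A/R$ belongs to the $\gamma$-th Szlenk derivative of $B_{T_\alpha^*}$ with parameter $\frac1{2R}$. By (T3) and compactness, these derivatives vanish before $\omega^{\alpha\omega}=\sup_r\omega^{\alpha r}$.
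\end{proof}

\section{Embeddings into Tsirelson spaces}\label{S:3}

The next proposition turns a Mazur-type map between balls, as in \cite{OS}, into an embedding of the whole space. The final summation over scales is Assouad's \cite{Assouad}; see \cite{Rosendal} for related constructions of coarse embeddings.

\begin{prop}\label{P:embed}
Let $Z=T^*_{\alpha,\theta}$ and let $U$ have a normalized $1$-unconditional basis. Let $\Lambda$ be a map from the positive part of $2B_U$ into $Z$ which is H\"older with exponent $b\le1$. Assume that $\supp\Lambda(u)\subset\supp u$ and $\inf\{\|\Lambda(u)\|:\|u\|\ge\frac12\}>0$. Let $X=(\sum_nE_n)_U$ with $0\le\dim E_n<\infty$. Then for $0<s<b$ there is $f\colon X\to Z$ such that $\|f(x)-f(y)\|$ is equivalent to $\|x-y\|^s$.
\end{prop}

\begin{proof}
Let $R_n$ be the projection onto the first $n$ summands or coordinates, and let $Q_n=I-R_n$. Put $k_0=0$ and $k_1=1$. Given $k_i$, choose a nonempty finite set $\Psi_i\subset B_{X^*}$ with $\max_{x^*\in\Psi_i}|x^*(x)|\ge\frac12\|x\|$ on $R_{k_i}X$. Then choose $k_{i+1}$ so that $[k_i,k_{i+1})$ contains a set in $\cS_1$ with $2(2i-1)|\Psi_i|$ elements. By \eqref{E:c0} and (T1), $Z$ contains an isomorphic copy of the space $\widetilde Z$ of complex arrays $(w_{i,j,x^*})$, indexed by $i\ge1$, $|j|<i$ and $x^*\in\Psi_i$, with the norm
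\[
\Big\|\sum_i\max_{j,x^*}|w_{i,j,x^*}|\,t_{k_i}\Big\|_Z.
\]

Fix $j\in\mathbb Z$ and let $\kappa=k_{|j|+1}$. No constant below depends on $j$. For $x=(x_n)\in X$ define $v(x)\in U$ by $v_n=0$ for $n<\kappa$, $v_\kappa=1$, and $v_n=\min(\|x_n\|,1)$ for $n>\kappa$. Let $\chi$ equal $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$, and be affine in between. Put
\[
u_n(x)=\chi\big(\|Q_nv(x)\|\big)\,v_n(x).
\]
The restriction of $v(x)$ to $\{n:\|Q_nv(x)\|<1\}$ has norm at most $2$. Hence $\|u(x)\|\le2$. Since $v$ is $1$-Lipschitz and $\chi$ is $2$-Lipschitz, it also follows that $u$ is $9$-Lipschitz. By considering the least $n\ge\kappa$ with $\|Q_nv(x)\|\le\frac12$, we see that $\|u(x)\|\ge\frac12$. Moreover, if $u_n(x)\ne0$, then no coordinate of $Q_nv(x)$ has been truncated, so $\|Q_nx\|<1$.

Let $a_i(x)=\|(R_{k_i}-R_{k_{i-1}})\Lambda(u(x))\|$. By (T1), the map $x\mapsto\sum_ia_i(x)t_{k_i}$ is $b$-H\"older, and its norm stays between two positive constants. If $a_i(x)\ne0$, then $|j|<i$ and $\|Q_{k_i}x\|<1$. Define $g_j(x)\in\widetilde Z$ to have the entries
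\[
a_i(x)\exp\big(\sqrt{-1}\,x^*(x)/16\big)
\]
at the places $(i,j,x^*)$, and zero elsewhere. Then
\[
\|g_j(x)-g_j(y)\|\le C\min(1,\|x-y\|^b).
\]

Suppose that $8\le\|x-y\|\le16$. If $a_i(x)$ and $a_i(y)$ are both nonzero, then $\|Q_{k_i}(x-y)\|<2$, so some $x^*\in\Psi_i$ satisfies $1\le|x^*(x-y)|\le16$. The corresponding entries of $g_j(x)$ and $g_j(y)$ differ by at least $a_i(x)\sin\frac1{16}$. If $a_i(x)$ or $a_i(y)$ is zero, this bound is trivial. Therefore $\|g_j(x)-g_j(y)\|\ge c$ for a constant $c>0$.

Finally, let $f(x)=\sum_{j\in\mathbb Z}2^{js}\big(g_j(2^{-j}x)-g_j(0)\big)$. Summing two geometric series gives convergence and the upper estimate. The maps $g_j$ use disjoint sets of coordinates, so the lower estimate follows from an index $j$ with $8\le2^{-j}\|x-y\|\le16$.
\end{proof}

Let $M$ be a convex increasing function on $[0,\infty)$ with $M(0)=0$. For $0<\delta\le1$ we have
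\begin{equation}\label{E:convex}
|M(u)-M(v)|\le\delta\,M\big(u+v+|u-v|/\delta\big).
\end{equation}
Taking $\delta=\|u-v\|/4$, we see that $u\mapsto M(u)$ is Lipschitz on the positive part of $2B_U$ as soon as it maps bounded positive subsets of $U$ to bounded subsets of $Z$.

\begin{proof}[Proof of Theorem B]
Write $\theta'=\theta^p$. Apply Proposition~\ref{P:embed} with $U=T^*_{\alpha,\theta}$, $Z=T^*_{\alpha,\theta'}$ and $\Lambda(u)=u^p$. Lemma~\ref{L:mazur} gives the lower bound on $\Lambda$. It also gives H\"older continuity, by means of $|u^p-v^p|\le|u-v|^p$ if $p\le1$ and of \eqref{E:convex} if $p>1$.
\end{proof}

\section{The concentration inequalities}\label{S:4}

We begin with a version for fronts of the gliding hump argument in \cite[Proposition 4.1]{BLS}. Similar decompositions occur in \cite{AKT}.

\begin{lem}\label{L:support}
Let $Y$ be reflexive with a $1$-unconditional basis, and let $\vep>0$. Let $g_1,\dots,g_d$ be bounded maps from fronts on $\bm$ into $Y$. There are $\bl\subset\bm$, successive finite intervals $(I_l)_{l\in\bl}$, and vectors $y_1,\dots,y_d$ supported before all these intervals, such that
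\[
\|g_i(F)-y_i-P_Fg_i(F)\|\le\vep
\]
for all $F\subset\bl$ in the domain of $g_i$. Here $P_E$ denotes the projection onto the coordinates in $\bigcup_{l\in E}I_l$. In particular, $\|P_Eg_i(F)\|\le\vep$ if $E\subset\bl\setminus F$.
\end{lem}

\begin{proof}
Fix a nonprincipal ultrafilter on $\bm$. The initial segments of the members of a front form a well-founded tree. So we can extend $g_i$ recursively to proper initial segments $E$, by letting $g_i(E)$ be the weak limit of $g_i(E\cup\{n\})$ along the ultrafilter.

Let $R_k$ be the basis projections and $\vep_j=2^{-j-2}\vep$. Given $l_1<\dots<l_{j-1}$, first choose $k_{j-1}$ and then $l_j\in\bm$, both larger than their predecessors, so that
\[
\|(I-R_{k_{j-1}})g_i(E)\|\le\vep_j,\qquad\big\|R_{k_{j-1}}\big(g_i(E\cup\{l_j\})-g_i(E)\big)\big\|\le\vep_j,
\]
for all $i$ and all $E\subset\{l_1,\dots,l_{j-1}\}$ for which these expressions are defined. Put $\bl=\{l_j\}_j$, $I_{l_j}=(k_{j-1},k_j]$ and $y_i=R_{k_0}g_i(\emptyset)$. Each increment $g_i(E\cup\{l_j\})-g_i(E)$ is within $3\vep_j$ of a vector supported in $I_{l_j}$. Sum the increments along $F$ and apply $I-P_F$.
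\end{proof}

\subsection{Interlaced staircases}
Fix $k\in\bn$, a forest $\Theta$, and a function $z$ from its inner vertices to $\{1,\dots,2k\}$. A \emph{multisample} consists of finite subforests $\Theta_1\subset\dots\subset\Theta_{2k}$, each containing the roots, and of integer labels subject to the following rules.
\begin{itemize}
\item A leaf of $\Theta$ in $\Theta_{2k}$ has one label. An inner vertex $\sigma\in\Theta_{2k}$ has labels $p(\sigma)<n_1(\sigma)<\dots<n_{2k}(\sigma)$. The labels increase strictly along the lexicographic order of the vertices.
\item If $\sigma\in\Theta_s$ is inner and $s\ge z(\sigma)$, its children in $\Theta_s$ are the first $n_s(\sigma)$ ones. We then say that $\Theta_s$ \emph{uses} $n_s(\sigma)$.
\item If $\sigma\in\Theta_s$ is inner and $s<z(\sigma)$, its only child in $\Theta_s$ is the one numbered $p(\sigma)$. We then say that $\Theta_s$ \emph{uses} $p(\sigma)$.
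\end{itemize}
The subforest $\Theta_s$ also uses the labels of its leaves, which form a set $G_s$. Thus $G_1\subset\dots\subset G_{2k}$. We identify a multisample with its set of labels. These sets form a front.

For $e\in\{0,1\}$, let $V^e$ be the set of labels used by some $\Theta_s$ with $s\equiv e\pmod2$. The sets $G_s$ with $s\equiv e$ can be recovered by reading $V^e$ in increasing order. Indeed, on arrival at a vertex, the labels read at its ancestors tell us which of these $\Theta_s$ contain it, and hence which of its labels are to be read. This procedure can be applied to any infinite set, and it stops after finitely many steps. The finite sets that it reads form a front $\mathcal V^e$, which contains all the sets $V^e$.

Given a normalized sequence $(x_n)_{n\in\bm}$ in $X$ and $\lambda>0$, put
\[
u^e=\frac1{2k\lambda}\sum_{s\equiv e}\ \sum_{n\in G_s}x_n.
\]
This is a function on $\mathcal V^e$. In both situations below we shall have $\nu(G_s)\le2\lambda$ for all $s$. Then $u^e\in B_X$. The sets $G_{2j}\setminus G_{2j-1}$ are disjoint subsets of $G_{2k}$, so
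\begin{equation}\label{E:close}
\|u^0-u^1\|\le1/k.
\end{equation}

In the next two theorems, $h\colon B_X\to T_\alpha^*$ is a bounded map with $\omega_h(\eta)\le1$, and $k\ge1/\eta$. Both proofs start by applying Lemma~\ref{L:support} to $h(u^0)$ and $h(u^1)$ with $\vep=\frac14$. This gives $\bl$, intervals $I_l$ and vectors $y^0,y^1$ such that, for all multisamples in $\bl$,
\begin{equation}\label{E:supp}
\|h(u^e)-y^e-P_{V^e}h(u^e)\|\le\tfrac14\qquad(e=0,1).
\end{equation}
Also $\|h(u^0)-h(u^1)\|\le1$ by \eqref{E:close}.

\begin{thm}[First concentration inequality]\label{T:upper}
Let $\Theta=(\Gamma_\tau|d)*\Gamma^m$, where $\tau$ is an inner vertex of $\Gamma$, and let $z\equiv1$. Assume that, for samples with labels in $\bm$, we have $\nu\le2\lambda$ on the traces of $\Theta$ and $\nu\le\eta\lambda$ on the traces of $\Gamma^m$. Then there are $y\in T_\alpha^*$ and multisamples in $\bm$, with arbitrarily large first label, such that $\|h(u^0)-y\|\le4$.
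\end{thm}

\begin{proof}
Here every $\Theta_s$ is a sample of $\Theta$. For each root $\sigma\in\Theta_{2k}$ of a copy of $\Gamma^m$, let $A_\sigma$ be the set of leaf labels in that copy. By Lemma~\ref{L:game}(i), applied to $\Gamma_\tau$, there are multisamples in $\bl$ with arbitrarily large first label such that the integers $\min I_{\min A_\sigma}$ form a set in $\cS_\alpha$. We can also arrange that no two labels are consecutive elements of $\bl$.

Fix $\sigma$, and replace each element of $A_\sigma$ by its successor in $\bl$. The result is a multisample whose labels avoid $A_\sigma$. Each nonempty $G_s\cap A_\sigma$ is a trace of $\Gamma^m$, before and after the change. So $u^0$ moves by at most $(2k\lambda)^{-1}\cdot k\cdot2\eta\lambda=\eta$. By \eqref{E:supp} for the new multisample, the original one satisfies $\|P_{A_\sigma}h(u^0)\|\le\frac54$. Now \eqref{E:c0} gives $\|P_{G_{2k}}h(u^0)\|\le\frac52$.

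The remaining elements of $V^0$ are labels $n_s(\sigma)$ with $s$ even, and these do not belong to $V^1$. Comparison with $h(u^1)$ gives $\|P_{V^0\setminus G_{2k}}h(u^0)\|\le\frac54$. By \eqref{E:supp}, $\|h(u^0)-y^0\|\le\frac52+\frac54+\frac14=4$.
\end{proof}

For the second inequality, let $H\ge\max(1,\sup\|h\|)$ and let $B$ be the constant of (T1) for $T_\alpha^*$. By Lemma~\ref{L:index} we can fix $r\in\bn$ such that
\begin{equation}\label{E:r}
\cA=\{A:\|\one_A\|_{T_\alpha^*}\le2kB^2H\}\quad\text{satisfies}\quad\iota(\cA)<\omega^{\alpha r}.
\end{equation}
Note that $r$ depends only on $h$ and $k$. Given $m\ge0$, consider
\[
\Theta=\Gamma^r*\dots*\Gamma^r*\Gamma^m\qquad(2k-1\text{ factors }\Gamma^r).
\]
The copies of the $j$-th factor form \emph{layer $j$}, and their roots are called \emph{$j$-roots}, for $1\le j\le2k$. A $j$-root is counted in layer $j$. Put $z=j+1$ on layer $j<2k$, and $z=1$ on layer $2k$. Thus $\Theta_s$ follows the labels $p$ through the layers $s,\dots,2k-1$, and it branches in all other layers. Contracting the non-branching part shows that $G_s$ is a trace of $\Gamma^{m+(s-1)r}$.

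\begin{thm}[Second concentration inequality]\label{T:lower}
Let $\Theta$ and $z$ be as just defined. Assume that, for samples with labels in $\bm$, we have $\nu\le2\lambda$ on the traces of $\Gamma^{m+jr}$ for $0\le j<2k$. Then there are $y\in T_\alpha^*$ and $\bl'\subset\bm$ such that $\|h(u^0)-y\|\le4$ for all multisamples in $\bl'$.
\end{thm}

\begin{proof}
Put $\Theta_0=\emptyset$. For $1\le s<2k$, let $W_s$ be the set of all labels carried by the $(s+1)$-roots in $\Theta_s\setminus\Theta_{s-1}$ and by their descendants in $\Theta_{2k}$.

\smallskip\noindent\textbf{Step 1.} $V^0\cap V^1\subset\bigcup_sW_s$.

A label $n_s(\tau)$ can be used only by $\Theta_s$. So a common label is either the label of a leaf $\tau\in\Theta_{2k-1}$, or a label $p(\tau)$ used by $\Theta_s$ and $\Theta_{s'}$ with $s<s'$. In the latter case $\tau\in\Theta_s$ lies in a layer $j\ge s+1$. In both cases there is $s<2k$ such that $\tau$ equals, or descends from, an $(s+1)$-root in $\Theta_s$. For the least such $s$, this root is not in $\Theta_{s-1}$, since otherwise its ancestral $s$-root would contradict minimality. Hence the label lies in $W_s$.

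\smallskip\noindent\textbf{Step 2.} Let $1\le s<2k$ and $e\equiv s+1\pmod 2$. Every infinite $\bl'\subset\bl$ contains a multisample with
\begin{equation}\label{E:thin}
\|P_{W_s}h(u^e)\|\le\frac1{2k}.
\end{equation}

We choose the labels in $\bl'$ in increasing order. Whenever we reach an $s$-root $\sigma\in\Theta_s\setminus\Theta_{s-1}$, we run the strategy of Lemma~\ref{L:game}(ii) for $\cA$ on its copy of $\Gamma^r$, as follows. At an inner vertex $\tau$ visited by the strategy, select a set $Q(\tau)\subset\bl'$ of numbers of children, all larger than the previous labels. Choose $p(\tau)\in Q(\tau)$ provisionally, and take $n_1(\tau)>\max Q(\tau)$. The selected children then belong to $\Theta_{2k}$. The leaves of the copy visited by the strategy are $(s+1)$-roots, which we call the \emph{candidates} of $\sigma$. For a candidate $\sigma'$, let $J_{\sigma'}$ be the smallest interval containing all $I_l$, where $l$ is a label of $\sigma'$ or of one of its descendants. The integer recorded at $\sigma'$ is $\min J_{\sigma'}$. All choices not specified here are arbitrary.

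We obtain a multisample in which, for each such $\sigma$, the set $A_\sigma$ of recorded integers is not in $\cA$. Put $w=h(u^e)$, and write $Jw$ for the restriction of $w$ to an interval $J$. Let $J_\sigma$ be the smallest interval containing the intervals of all candidates of $\sigma$. The intervals $J_\sigma$ are successive. Let $\sigma^*$ be a candidate of $\sigma$ for which $\|J_{\sigma^*}w\|$ is smallest. By (T1) and \eqref{E:r},
\[
2kB^2H\,\|J_{\sigma^*}w\|\le\|\one_{A_\sigma}\|\,\|J_{\sigma^*}w\|\le B\|J_\sigma w\|.
\]
A second application of (T1) gives
\begin{equation}\label{E:small}
\Big\|\sum_\sigma J_{\sigma^*}w\Big\|\le\frac{B}{2kBH}\Big\|\sum_\sigma J_\sigma w\Big\|\le\frac1{2k}.
\end{equation}

Now, for each $\sigma$, change the labels $p(\tau)$, within the sets $Q(\tau)$, so that they lead from $\sigma$ to $\sigma^*$. The labels remain increasing. The changed labels are used by no subforest other than $\Theta_s$. Indeed, $\tau\notin\Theta_{s'}$ for $s'<s$, while $\Theta_{s'}$ branches at $\tau$ for $s'>s$. So we have a new multisample with the same $\Theta_{s'}$ for all $s'\ne s$, and with the same $u^e$ and $w$. Its $(s+1)$-roots in $\Theta_s\setminus\Theta_{s-1}$ are exactly the vertices $\sigma^*$. Thus \eqref{E:small} implies \eqref{E:thin} for the new multisample.

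\smallskip\noindent\textbf{Step 3.} Color the multisamples according to whether \eqref{E:thin} holds, and apply Nash-Williams' theorem for each $s$ in turn. By Step 2 we obtain $\bl'\subset\bl$ such that every multisample in $\bl'$ satisfies \eqref{E:thin} for all $s$ simultaneously. For such a multisample let
\[
E=(V^0\setminus V^1)\cup\bigcup_{s\text{ even}}W_s,\qquad E'=\bigcup_{s\text{ odd}}W_s.
\]
By \eqref{E:supp} and \eqref{E:thin}, $\|P_Eh(u^1)\|\le\frac14+\frac12$, and so $\|P_Eh(u^0)\|\le\frac74$. By \eqref{E:thin}, $\|P_{E'}h(u^0)\|\le\frac12$. Step 1 gives $V^0\subset E\cup E'$. Therefore $\|h(u^0)-y^0\|\le\frac74+\frac12+\frac14\le4$.
\end{proof}

\subsection{Rigidity}

\begin{prop}\label{P:growth}
Let $X$ be as in Theorem A. There are $C_0\ge1$ and $q\in\bn$ such that every normalized weakly null sequence in $X$ has a subsequence satisfying \eqref{E:dosz}, with a growth function $\psi$, for which there is a finite function $\varphi$ with $\varphi(0)=1$ and
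\[
\varphi(m)\le\psi(m)\le\varphi(m+1)\le C_0\varphi(m),\qquad\varphi(m+q)\ge2\varphi(m)\qquad(m\ge0).
\]
\end{prop}

\begin{proof}
Take $h$ and $\eta$ from Lemma~\ref{L:scale} with $c=\frac1{8D}$ and $K=8$. Fix $k\ge1/\eta$ and $r$ as in \eqref{E:r}. Put $C_0=2/\eta$ and $q=(2k-1)r$.

Pass to a subsequence $(x_n)_{n\in\bm}$ that satisfies \eqref{E:dosz} and has a growth function $\psi$. We may also assume that, for each of the countably many forests $\Theta$ of the form $\Gamma_\tau*\Gamma^m$ or $(\Gamma_\tau|d)*\Gamma^m$, the value of $\nu$ on the trace of a sample in $\bm$ tends to some $\Phi(\Theta)\in[1,\infty]$ as the first label tends to infinity. Put $\varphi(m)=\Phi(\Gamma^m)$.

Every nonempty set in $\cS_\alpha^m$ extends, within $\bm$, to a member of $\cB_m$ with the same minimum. Every set outside $\cS_\alpha^m$ has an initial segment in $\cB_m$. The remark after Lemma~\ref{L:game} therefore gives $\varphi(m)\le\psi(m)\le\varphi(m+1)$.

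We next record the source of both contradictions below. Let $F<\widetilde F$ be two multisamples, and suppose that $\nu(G_2)\ge\lambda/4$ for $F$. The vector $u^0(F)-u^0(\widetilde F)$ has constant coefficient $\frac1{2\lambda}$ on $G_2$. By \eqref{E:dosz} its norm is at least $\frac1{8D}$. Hence
\begin{equation}\label{E:far}
\|h(u^0(F))-h(u^0(\widetilde F))\|>8.
\end{equation}

\smallskip\noindent\textbf{The upper bound.} Assume that $\varphi(m)<\infty$. We show, by induction on the order of $\Gamma_\tau$, that $\Phi(\Gamma_\tau*\Gamma^m)\le C_0\varphi(m)$. At the root this gives $\varphi(m+1)\le C_0\varphi(m)$, and so $\varphi$ is finite by induction on $m$.

The claim is trivial for a leaf. Let $\tau$ be inner, let $d\in\bn$, and put $\Theta=(\Gamma_\tau|d)*\Gamma^m$ and $\lambda=\Phi(\Theta)$. By the induction hypothesis and subadditivity, $\lambda\le dC_0\varphi(m)<\infty$. Suppose that $\lambda>C_0\varphi(m)$. On a tail of $\bm$, the traces of $\Theta$ satisfy $\lambda/2\le\nu\le2\lambda$, and those of $\Gamma^m$ satisfy $\nu\le2\varphi(m)\le\eta\lambda$. Theorem~\ref{T:upper} then contradicts \eqref{E:far}. So $\Phi((\Gamma_\tau|d)*\Gamma^m)\le C_0\varphi(m)$ for all $d$. A sample of $\Gamma_\tau*\Gamma^m$ with first label $d$ consists of that label and a sample of $(\Gamma_\tau|d)*\Gamma^m$. Letting $d\to\infty$ in $\bm$ completes the induction.

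\smallskip\noindent\textbf{The lower bound.} Suppose that $\lambda:=\varphi(m+q)<2\varphi(m)$. Since $\varphi$ is non-decreasing, the hypothesis of Theorem~\ref{T:lower} holds on a tail of $\bm$. On a further tail, $\nu(G_2)\ge\frac12\varphi(m+r)\ge\lambda/4$. So that theorem contradicts \eqref{E:far}.
\end{proof}

We pass from growth rates to Tsirelson estimates by decomposing into level sets, as in \cite{OSZ}.

\begin{proof}[Proof of Theorem A]
Pass to the subsequence given by Proposition~\ref{P:growth}. Then $\psi(m)\le C_0^{m+1}$ and $\psi(qj)\ge2^j$. Choose $\bl$ so that, for every $m$, we have $\frac12\psi(m)\le\nu\le2\psi(m)$ on the members of $\cB_m$ which are contained in $\bl$ and avoid its first $m$ elements. For every finite $A\subset\bl$ and every $\vartheta\in(0,1)$ it follows that
\begin{align}
A\in\cS_\alpha^m&\ \Longrightarrow\ \nu(A)\le m+2C_0^{m+1},\label{E:up}\\
\nu(A)<\tfrac12\psi(m)&\ \Longrightarrow\ \|\one_A\|_{\alpha,\vartheta}\le m+\vartheta^{-m}.\label{E:down}
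\end{align}
For the second implication, note that after removing at most $m$ elements, $A$ contains no member of $\cB_m$ and so belongs to $\cS_\alpha^m$.

Choose $\theta\in(0,\frac12)$ with $\theta C_0<1$ and $(1-\theta)^q>\frac12$. If $g\in K_\theta$, then \eqref{E:up}, applied to the level sets of $g$, gives
\[
\Big\|\sum_{n\in\bl}g_nx_n\Big\|\le2\sum_{m\ge0}\theta^m(m+2C_0^{m+1})<\infty.
\]
Taking convex combinations proves the upper estimate in \eqref{E:main}.

Now let $\|\sum_{n\in\bl}a_nx_n\|\le1$. By \eqref{E:dosz}, $|a_n|\le D$ for all $n$. For $j\ge0$ let $A_j=\{n\in\bl:2^{-j-1}D<|a_n|\le2^{-j}D\}$. Again by \eqref{E:dosz}, all subsums of $\sum_{n\in A_j}a_nx_n$ have norm at most $D$. By convexity, $\|\sum_{n\in A_j}c_na_nx_n\|\le2D$ whenever $|c_n|\le1$. Therefore
\[
\nu(A_j)\le2^{j+2}<\tfrac12\psi(q(j+4)).
\]
By \eqref{E:down},
\[
\Big\|\sum_{n\in\bl}a_nt_n\Big\|_{\alpha,1-\theta}\le D\sum_{j\ge0}2^{-j}\Big(q(j+4)+(1-\theta)^{-q(j+4)}\Big)<\infty.
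\]
This is the lower estimate. The constants depend only on $C_0$, $q$ and $D$.
\end{proof}

\begin{proof}[Proof of Theorem C]
A growth function does not change on passing to a subsequence. So, by Proposition~\ref{P:growth}, it is equivalent to the function $(\varphi(m)\cdots\varphi(m+q-1))^{1/q}$, whose consecutive ratios lie in $[2^{1/q},C_0]$.

Conversely, let $\psi$ satisfy \eqref{E:ratio}, with $\psi(0)=1$. By the first part, a subsequence of the basis of $T_\alpha^*$ has a growth function equivalent to some $\psi_0$ that satisfies \eqref{E:ratio}, with $\psi_0(0)=1$. Let $p$ be large and put $Z=T^*_{\alpha,2^{-p}}$. Define $M$ on $[0,\infty)$ by $M(0)=0$, $M(1/\psi(m))=\psi_0(m)^{-p}$, and affine interpolation, extending the last piece beyond $1$. On $[1/\psi(m+1),1/\psi(m)]$ the slope of $M$ is equivalent to $\psi(m)\psi_0(m)^{-p}$, with constants independent of $m$ and of $p\ge1$. So $M$ is convex if $p$ is large enough. By \eqref{E:ratio} for $\psi$ and $\psi_0$, there is $C$ with $M(2t)\le CM(t)$ for all $t$.

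Let $U$ be the completion of $\mathrm c_{00}$ under the norm
\[
\|u\|_U=\inf\{t>0:\|M(|u|/t)\|_Z\le1\}.
\]
By the doubling of $M$ and \eqref{E:convex}, the map $\Lambda(u)=M(u)$ satisfies the hypotheses of Proposition~\ref{P:embed}. So $U$ coarsely embeds into $Z$, and hence into $T_\alpha^*$ by Theorem B. In particular $U$ is reflexive, and its basis is weakly null. Finally,
\[
\|\one_A\|_U=1\big/M^{-1}\big(1/\|\one_A\|_Z\big).
\]
For sets $A\in\cB_m$ far out in the chosen subsequence, Lemma~\ref{L:mazur} shows that $\|\one_A\|_Z$ is equivalent to $\psi_0(m)^p$. Since $M^{-1}$ is concave, $\|\one_A\|_U$ is equivalent to $\psi(m)$, uniformly in $m$. A further subsequence thus has a growth function equivalent to $\psi$.
\end{proof}

\begin{proof}[Proof of Corollary D]
Suppose that $\alpha\omega<\beta\omega$, which implies $\alpha\omega\le\beta$. Let $X$ be infinite dimensional and coarsely embeddable into both spaces. Being reflexive \cite{BLS}, it contains a normalized weakly null sequence. Applying Theorem A twice, we find $\bl$, $\vartheta$ and $R$ such that $\|\one_A\|_{\alpha,\vartheta}\le R$ for all $A\in\cS_\beta$ contained in $\bl$. Lemma~\ref{L:index} gives $\omega^\beta<\omega^{\alpha\omega}$, a contradiction.

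Let $\omega^\xi\le\alpha<\omega^{\xi+1}$, so that $\alpha\omega=\omega^{\xi+1}$. It remains to show that $T_\alpha^*$ and $T^*_{\omega^\xi}$ coarsely embed into each other. By the main theorem of Lopez-Abad and Manoussakis \cite{LM}, there are $\theta$ and $\bl$ such that the subsequences indexed by $\bl$ of the bases of $T[\cS_\alpha,\frac12]$ and $T[\cS_{\omega^\xi},\theta]$ are equivalent. By unconditionality, the same holds in the duals. By (T1), each dual is isomorphic to a sum of finite dimensional spaces over this subsequence. So each of $T_\alpha^*$ and $T^*_{\omega^\xi,\theta}$ is isomorphic to a sum of finite dimensional spaces over the basis of the other. Theorem B now gives coarse embeddings in both directions between these two spaces, and also between $T^*_{\omega^\xi,\theta}$ and $T^*_{\omega^\xi}$.
\end{proof}

\section{Hilbert space and spreading models}\label{S:5}

For $y\in\mathrm c_{00}$ and $j\ge1$ put
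\[
s_j(y)=2^{-j}\max_{|E|\le4^j}\sum_{n\in E}|y_n|,\qquad S(y)=\sum_js_j(y)\,t_j\in T^*.
\]
Let $Y$ be the completion of $\mathrm c_{00}$ under $\|y\|_Y=\|y\|_{T^*}+\|S(y)\|_{T^*}$. Its basis is seminormalized and $1$-unconditional, and $S\colon Y\to T^*$ is $1$-Lipschitz.

\begin{proof}[Proof of Theorem E]
The space $Y$ embeds linearly into $T^*\oplus\big(\sum_j(\co,s_j)\big)_{T^*}$, which has separable dual. So $Y$ does not contain $\ell_1$. Let $(y_i)$ be a block sequence in $Y$ with bounded partial sums. Since the basis of $T^*$ is boundedly complete, $\|y_i\|_{T^*}\to0$, and the increasing sequence $S(y_1+\dots+y_i)$ converges in $T^*$. Its limit dominates every $S(y_i)$, and $s_j(y_i)\to0$ for each $j$. Hence $\|y_i\|_Y\to0$. By James' theorem, $Y$ is reflexive. Its basis is thus weakly null, and since $\|\one_E\|_Y\ge2^j$ when $|E|=4^j$, it generates a spreading model not isomorphic to $\co$.

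Suppose that $\ell_2$ coarsely embeds, or $B_{\ell_2}$ uniformly embeds, into $Y$. Take $h$ and $\eta$ from Lemma~\ref{L:scale} with $c=1$ and $K=13$. Let $k\ge2/\eta^2$ and $\vep=\frac1{10}$. Consider the front of all sets
\[
F=\{N_1,\dots,N_k\}\cup A,\qquad A=A_1\cup\dots\cup A_k,
\]
where $N_1<\dots<N_k<A_1<\dots<A_k$ and $|A_i|=N_i$. Let $x(F)$ be the unit vector $\sum_i(kN_i)^{-1/2}\one_{A_i}$ of $\ell_2$.

Apply Lemma~\ref{L:support} to $h(x(F))$, obtaining intervals $I_l$ and projections $P_E$, and put $w(F)=P_Ah(x(F))$. Apply the lemma again, on the resulting infinite set, to the $T^*$-valued map $S(w(F))$. This gives $\bl$, intervals $I_l'$, projections $P_E'$, and a vector supported in some $[1,j_0]$. We may assume that $\min\bl\ge4^{j_0+1}$ and that all the intervals $I_l,I_l'$, $l\in\bl$, lie beyond $2k$.

Let $F\subset\bl\setminus\{\min\bl\}$ contain no two consecutive elements of $\bl$. We claim that $\|w(F)\|_Y\le6$.

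Form $F_i$ by replacing $N_i$ with its predecessor $N_i'$ in $\bl$, and $A_i$ with the predecessors of its first $N_i'$ elements. Then $\|x(F)-x(F_i)\|=\sqrt{2/k}\le\eta$, and $F_i$ avoids $\{N_i\}\cup A_i$. Lemma~\ref{L:support} gives
\[
\|P_{A_i}h(x(F))\|_Y\le1+\vep,\qquad\|w(F)-w(F_i)\|_Y\le1+2\vep,
\]
and hence $\|P'_{\{N_i\}\cup A_i}S(w(F))\|\le1+3\vep$. By \eqref{E:c0}, applied to $k$ and to $2k$ successive blocks,
\[
\|w(F)\|_{T^*}\le2(1+\vep),\qquad\|P_F'S(w(F))\|\le2(1+3\vep).
\]

The first $j_0$ coordinates of $S(w(F))$ are attained using fewer than $4^{j_0+1}\le N_1$ coordinates of $w(F)$. So they coincide with those of $S(P_Eh(x(F)))$ for some $E\subset A$ with $|E|\le N_1$. Replacing the elements of $E$ by their predecessors in $\bl$ moves $x(F)$ by at most $\sqrt{2/k}$. Thus $\|P_Eh(x(F))\|_Y\le1+\vep$. The rest of $S(w(F))$, outside $[1,j_0]$ and the intervals $I_l'$, $l\in F$, has norm at most $\vep$. Adding these estimates gives $\|w(F)\|_Y\le5+10\vep=6$, as claimed.

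Now fix $N_1,\dots,N_k$ and take infinitely many such sets $F$ with pairwise disjoint parts $A$. The vectors $P_{\{N_1,\dots,N_k\}}h(x(F))$ lie in a bounded subset of a finite dimensional space. So two of them, say for $F$ and $\widetilde F$, are within $\vep$ of each other. By Lemma~\ref{L:support} and the claim,
\[
\|h(x(F))-h(x(\widetilde F))\|_Y\le12+3\vep<13.
\]
Since $\|x(F)-x(\widetilde F)\|=\sqrt2$, this contradicts $\rho_h(1)>13$.
\end{proof}

\section{Final comments and open problems}

Theorems A and C concern sequences. They fall short of a linear characterization of the spaces that coarsely embed into $T^*$. A natural next step would be a lower estimate for weakly null trees. Our proof does not give one: a vector in a tree depends on the labels of all its predecessors, so $u^1$ would no longer be a function of $V^1$.

\begin{pb}
Let $X$ be infinite dimensional and coarsely embeddable into $T^*$. Is the Szlenk index of $X^*$ equal to $\omega^\omega$?
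\end{pb}

The space in Theorem E has trivial cotype, since $\ell_2$ coarsely embeds into every infinite dimensional space with an unconditional basis and non-trivial cotype \cite{Ostrovskii}. So we leave open the other question of \cite{BLS}.

\begin{pb}[{\cite[Problem 5.1]{BLS}}]
Is there an infinite dimensional super-reflexive space which does not coarsely contain $\ell_2$?
\end{pb}

\begin{thebibliography}{99}
\bibitem{AD} S.~A. Argyros and I. Deliyanni, \emph{Examples of asymptotic $\ell_1$ Banach spaces}, Trans. Amer. Math. Soc. 349 (1997).
\bibitem{AKT} S.~A. Argyros, V. Kanellopoulos and K. Tyros, \emph{Higher order spreading models}, Fund. Math. 221 (2013).
\bibitem{Assouad} P. Assouad, \emph{Plongements lipschitziens dans $\mathbb R^n$}, Bull. Soc. Math. France 111 (1983).
\bibitem{BL} F. Baudier and G. Lancien, \emph{Asymptotic and nonlinear geometries of Banach spaces and their interactions}, arXiv:2512.00817.
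\bibitem{BLMS1} F. Baudier, G. Lancien, P. Motakis and Th. Schlumprecht, \emph{A new coarsely rigid class of Banach spaces}, arXiv:1806.00702.
\bibitem{BLMS2} F. Baudier, G. Lancien, P. Motakis and Th. Schlumprecht, \emph{Coarse and Lipschitz universality}, arXiv:2004.04806.
\bibitem{BLS} F. Baudier, G. Lancien and Th. Schlumprecht, \emph{The coarse geometry of Tsirelson's space and applications}, J. Amer. Math. Soc. 31 (2018); arXiv:1705.06797.
\bibitem{BGL} B.~M. Braga, C. Gartland, G. Lancien, P. Motakis, E. Perneck\'a and Th. Schlumprecht, \emph{On the uniform continuity of homeomorphisms between the spheres of $\ell_\infty^k$ and $\ell_1^k$}, arXiv:2512.14966.
\bibitem{CJT} P.~G. Casazza, W.~B. Johnson and L. Tzafriri, \emph{On Tsirelson's space}, Israel J. Math. 47 (1984).
\bibitem{CO} P.~G. Casazza and E. Odell, \emph{Tsirelson's space and minimal subspaces}, Longhorn Notes, University of Texas, 1982--1983.
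\bibitem{CS} H.~V. Chu and Th. Schlumprecht, \emph{Higher order Tsirelson spaces and their modified versions are isomorphic}, arXiv:2401.16491.
\bibitem{DOSZ} S.~J. Dilworth, E. Odell, Th. Schlumprecht and A. Zs\'ak, \emph{Partial unconditionality}, arXiv:math/0510609.
\bibitem{Kalton} N.~J. Kalton, \emph{Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. 58 (2007).
\bibitem{KR} N.~J. Kalton and N.~L. Randrianarivony, \emph{The coarse Lipschitz geometry of $\ell_p\oplus\ell_q$}, Math. Ann. 341 (2008).
\bibitem{LeT} D.~H. Leung and W.-K. Tang, \emph{The Bourgain $\ell^1$-index of mixed Tsirelson space}, J. Funct. Anal. 199 (2003).
\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.
\bibitem{LM} J. Lopez-Abad and A. Manoussakis, \emph{A classification of Tsirelson type spaces}, arXiv:math/0510410.
\bibitem{NW} C.~St.~J.~A. Nash-Williams, \emph{On well-quasi-ordering transfinite sequences}, Proc. Cambridge Philos. Soc. 61 (1965).
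\bibitem{OS} E. Odell and Th. Schlumprecht, \emph{The distortion problem}, Acta Math. 173 (1994).
\bibitem{OSZ} E. Odell, Th. Schlumprecht and A. Zs\'ak, \emph{Banach spaces of bounded Szlenk index}, Studia Math. 183 (2007).
\bibitem{Ostrovskii} M.~I. Ostrovskii, \emph{Coarse embeddability into Banach spaces}, arXiv:0802.3666.
\bibitem{Rosendal} C. Rosendal, \emph{Separation ratios of maps between Banach spaces}, arXiv:2304.03675.
\end{thebibliography}

\end{document}
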